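\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{cor*}{Corollary}
\theoremstyle{remark}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{exam}[thm]{Example}

\newcommand{\g}{\mathfrak g}
\newcommand{\n}{\mathfrak n}
\newcommand{\h}{\mathfrak h}
\newcommand{\msl}{\mathfrak{sl}}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathbb F}
\newcommand{\la}{\lambda}
\newcommand{\al}{\alpha}
\newcommand{\ga}{\gamma}
\newcommand{\om}{\omega}
\newcommand{\bs}{{\bf s}}
\newcommand{\bt}{{\bf t}}
\newcommand{\bp}{{\bf p}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\gr}{gr}
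\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\tp}{top}
\DeclareMathOperator{\ad}{ad}

\begin{document}

\title[PBW bases and framed quivers]
{PBW bases and framed quiver representations in types ${\tt A}$, ${\tt D}$ and ${\tt E}$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a type independent definition of the monomials of Feigin, Fourier,
Littelmann and Vinberg in terms of framed representations of a Dynkin quiver.
For all simply laced types and all dominant weights $\la$ we prove that their
exponents have the Minkowski property, and that the monomials give linearly
independent vectors of $V(\la)$ for any order of the factors. If $\la$ is
supported on minuscule and adjoint nodes lying on a directed path, then we obtain
a basis, indexed by the lattice points of a normal polytope. This covers all
weights in type ${\tt A}_n$, two-parameter families in types ${\tt E}_6$ and
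${\tt E}_7$, and all multiples of the highest root in type ${\tt E}_8$.
\end{abstract}
\maketitle

\section*{Introduction}
Let $\g=\n^+\oplus\h\oplus\n^-$ be a complex simple Lie algebra of type
${\tt A}$, ${\tt D}$ or ${\tt E}$, with positive roots $R^+$, highest root
$\theta$ and root vectors $f_\al\in\n^-$. The irreducible module $V(\la)$ with
highest weight vector $v_\la$ is spanned by the vectors
\[
f^\bs v_\la=\prod_{\al>0}f_\al^{s_\al}\,v_\la,\qquad \bs\in\Z_{\ge0}^{R^+}.
\]
For $\g=\msl_{n+1}$, Feigin, Fourier and Littelmann \cite{FFL1} extracted a
basis from this set, confirming a conjecture of Vinberg \cite{V}. Their set of
exponents $S(\la)$ has three remarkable features. It gives a basis however the
factors of each monomial are ordered. It satisfies $S(\la)+S(\mu)=S(\la+\mu)$.
And it is the set of lattice points of a polytope, whose inequalities are indexed
by Dyck paths.

Analogues in other types have been found case by case. The aim of this paper is
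to say what $S(\la)$ means independently of the type, and to carry the
construction over to the exceptional Lie algebras.

Choose an orientation $Q$ of the Dynkin diagram. Let $M_\al$ be the
indecomposable complex representation of $Q$ of dimension vector $\al$, and set
$M(\bs)=\bigoplus M_\al^{s_\al}$. For $\la=\sum m_i\om_i$, a
{\it $\la$-framing} of a representation $M$ is a choice of $m_i$ vectors in
$M_i$ for each vertex $i$. The framing is {\it minimal} if no proper direct
summand of $M$ contains all these vectors. We put
\[
S_Q(\la)=\{\bs\mid M(\bs)\text{ has a minimal $\la$-framing}\}.
\]

\begin{thmA}
For every orientation $Q$ and all dominant weights $\la,\mu$:
\begin{itemize}
\item[i)] $S_Q(\la)+S_Q(\mu)=S_Q(\la+\mu)$;
\item[ii)] the vectors $f^\bs v_\la$, $\bs\in S_Q(\la)$, are linearly
independent, for any choice of the order of the factors in each monomial.
\end{itemize}
\end{thmA}

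We call $\la$ {\it admissible} for $Q$ if its support $J=\{i\mid m_i>0\}$ lies
on a directed path of $Q$, and $(\om_i,\al)\le1$ for all $i\in J$ and all
positive roots $\al\ne\theta$. Up to diagram automorphisms, the weights which are
admissible for some $Q$ are as follows (Bourbaki numbering, $a,b,c\ge0$):
\[
\begin{array}{ll}
{\tt A}_n: & \text{all dominant weights};\\
{\tt D}_n: & a\om_1+b\om_2+c\om_n,\quad a\om_{n-1}+b\om_n;\\
{\tt E}_6: & a\om_1+b\om_6,\quad a\om_1+b\om_2;\\
{\tt E}_7: & a\om_1+b\om_7;\\
{\tt E}_8: & a\om_8.
\end{array}
\]
Following Fang, Fourier and Reineke \cite{FFR}, we give $f_\al$ the degree
$d(\al)=\sum_{\ga>0}\dim\Hom(M_\ga,M_\al)$. This defines a weighted PBW
filtration on $V(\la)$, whose associated graded space $\gr^dV(\la)$ is a cyclic
$S(\n^-)$-module.

\begin{thmB}
Let $\la$ be admissible for $Q$. Then:
\begin{itemize}
\item[i)] the vectors $f^\bs v_\la$, $\bs\in S_Q(\la)$, are a basis of $V(\la)$,
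for any choice of the order of the factors in each monomial;
\item[ii)] $S_Q(\la)$ is the set of lattice points of a normal lattice polytope
$P_Q(\la)$;
\item[iii)] $\gr^dV(\la)\simeq S(\n^-)/\mathrm{span}\{f^\bs\mid\bs\notin S_Q(\la)\}$.
\end{itemize}
\end{thmB}

\begin{cor*}
For admissible $\la$, the highest weight orbit in $\mathbb P(V(\la))$
degenerates flatly to the toric variety of $P_Q(\la)$, and the latter is the
closure of an orbit of the vector group $\n^-$ in $\mathbb P(\gr^dV(\la))$. This
applies in particular to the adjoint varieties of ${\tt E}_6$, ${\tt E}_7$ and
${\tt E}_8$.
\end{cor*}

For the linearly oriented quiver of type ${\tt A}_n$ one has $S_Q(\la)=S(\la)$
(Example~\ref{typeA}). So Theorem~B contains Vinberg's conjecture, with a proof
that uses no straightening law. Instead we count framed representations over
$\F_p$. By a theorem of Crawley-Boevey and Van den Bergh \cite{CV}, their number
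is congruent modulo $p$ to a weight multiplicity of $V(\la)$. We show that each
exponent contributes $0$ or $1$ to this count modulo $p$. The Dyck paths turn out
to be chains of morphisms between indecomposable representations.

Let us compare with earlier work. Bases of this kind are known in type
${\tt C}_n$ \cite{FFL2} and in type ${\tt G}_2$ \cite{G1}. For the orthogonal
types see \cite{BK}, \cite{M}, \cite{G2}, \cite{BFF}, \cite{F2}; our results in
type ${\tt D}_n$ should be seen as complementing these. In type ${\tt E}$,
Backhaus and Desczyk \cite{BD} treated the multiples of the minuscule weights. We
know of no earlier family of modules of ${\tt E}_8$ with bases having the three
features above. The monomial bases attached to string polytopes \cite{Li} exist
in all types, but they depend on the order of the factors. The use of Hall
algebras for PBW filtrations is due to \cite{FFR}, where Theorem~B\,iii) is proved
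for linearly oriented ${\tt A}_n$. The passage from bases to toric degenerations
follows \cite{FFL3}.

Our results have two limitations. First, we do not obtain a basis for every
dominant weight. Without admissibility the vectors of Theorem~A need not span
(Example~\ref{D4}). Second, our statements on graded modules concern the degree
$d$, and not the standard PBW degree used in \cite{FFL1}.

Section~1 translates framings into linear algebra and proves the Minkowski
property. Section~2 proves the linear independence, and Section~3 the spanning
property. In Section~4 we complete the proof of Theorem~B, give explicit
inequalities, and derive applications.

\section{Definitions}
Let $K$ be a field. We use the following standard facts on representations of
$Q$ over $K$ (see \cite{ARS}). For each $\al\in R^+$ there is a unique
indecomposable $M_\al$ of dimension vector $\al$, and there are no other
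indecomposables. One has $\End M_\al=K$. Over $\overline K$, the representation
$M_\al$ has a dense orbit in its representation space. Finally, there is a total
order $<$ on $R^+$ such that
\begin{equation}\label{directed}
\Hom(M_\al,M_\ga)=0\quad\text{if }\al>\ga.
\end{equation}
We fix such an order. We write $\wt(\bs)=\sum s_\al\al$.

Write $\la=\om_{i_1}+\dots+\om_{i_m}$. The $\la$-framings of $M$ are the elements
of
\[
H_\la(M)=M_{i_1}\oplus\dots\oplus M_{i_m}.
\]
A morphism $\phi:M\to N$ induces a map $H_\la(M)\to H_\la(N)$, again denoted by
$\phi$. We abbreviate $H_\la(M_\al)$ to $H_\la(\al)$ or $H(\al)$.

\begin{dfn}
A {\it $\la$-system} $F$ is a family of subspaces $F(\al)\subset H_\la(\al)$,
$\al\in R^+$, such that $\phi(F(\ga))\subset F(\al)$ for all morphisms
$\phi:M_\ga\to M_\al$. We set
\[
F^-(\al)=\sum_{\ga<\al}\ \sum_{\phi:M_\ga\to M_\al}\phi(F(\ga)),
\qquad
\tp F=\big(\dim F(\al)/F^-(\al)\big)_{\al>0}.
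\]
\end{dfn}

In other words, a system is a subfunctor of $H_\la$. For fundamental $\la$ the
functors $H_\la$ are the hammock functors of \cite{RV}. The next lemma is a case
of Auslander's correspondence between minimal morphisms and projective covers of
functors. We include the short proof.

\begin{lem}\label{systems}
The $\Aut M(\bs)$-orbits of minimal $\la$-framings of $M(\bs)$ are in bijection
with the $\la$-systems of top $\bs$.
\end{lem}
\begin{proof}
Let $x$ be a framing of $M=M(\bs)$, with components $x_{\al,k}\in H(\al)$,
$1\le k\le s_\al$. It defines the system
\[
F_x(\al)=\{\phi(x)\mid\phi\in\Hom(M,M_\al)\},
\]
which depends only on the orbit of $x$. By \eqref{directed}, $F_x^-(\al)$
consists of the $\phi(x)$ with $\phi$ vanishing on the summand $M_\al^{s_\al}$.
All other $\phi$ are split epimorphisms, and those vanishing on this summand are
not. Now $x$ fails to be minimal exactly when it is killed by a split
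epimorphism onto some $M_\al$. Hence $x$ is minimal if and only if, for each
$\al$, the $x_{\al,k}$ are linearly independent modulo $F^-_x(\al)$. Since they
span $F_x(\al)/F_x^-(\al)$, this means $\tp F_x=\bs$.

Given a system $F$ of top $\bs$, choose vectors $x_{\al,k}\in F(\al)$ lifting a
basis of $F(\al)/F^-(\al)$. Then $F=F_x$, by induction along $<$.

Suppose $x,y$ are minimal and $F_x=F_y$. Then $y=\phi(x)$ for some
$\phi\in\End M$. The diagonal block of $\phi$ on $M_\al^{s_\al}$ relates two
bases of $F_x(\al)/F^-_x(\al)$, so it is invertible. As $\phi$ is block
triangular by \eqref{directed}, it is an automorphism.
\end{proof}

Thus $S_Q(\la)$ is the set of tops of $\la$-systems over $\C$. We can now prove
Theorem~A\,i).

\begin{prop}\label{minkowski}
$S_Q(\la)+S_Q(\mu)=S_Q(\la+\mu)$.
\end{prop}
\begin{proof}
We have $H_{\la+\mu}=H_\la\oplus H_\mu$, and tops add in direct sums. This gives
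the inclusion ``$\subset$''.

Conversely, let $F$ be a $(\la+\mu)$-system of top $\bs$, and let $\pi$ be the
projection to $H_\mu$. Then $A=F\cap H_\la$ and $B=\pi(F)$ are systems. We
construct subsystems $A'\subset A$ and $B'\subset B$ with
$\tp A'+\tp B'=\bs$, by induction along $<$. Suppose they are defined at all
$\ga<\al$. Then
\[
(A')^-(\al)\subset F^-(\al)\cap H_\la(\al)\subset A(\al),\qquad
(B')^-(\al)\subset\pi(F^-(\al))\subset B(\al).
\]
Therefore
\[
\dim(A')^-(\al)+\dim(B')^-(\al)\le\dim F^-(\al)=\dim A(\al)+\dim B(\al)-s_\al .
\]
So we can enlarge $(A')^-(\al)$ inside $A(\al)$ and $(B')^-(\al)$ inside $B(\al)$
by $s_\al$ dimensions in total. The enlarged spaces are $A'(\al)$ and $B'(\al)$.
\end{proof}

\section{The linear independence}
In this section $K=\C$ and $\la$ is any dominant weight. For a representation $M$
set
\[
d(M)=\sum_{\ga>0}\dim\Hom(M_\ga,M),\qquad d(\bs)=d(M(\bs))=\sum s_\al d(\al).
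\]

\begin{lem}\label{degree}
For an exact sequence $0\to Y\to M\to Z\to0$ one has $d(M)\le d(Y)+d(Z)$.
If equality holds, then the sequence splits.
\end{lem}
\begin{proof}
The inequality holds because $\Hom(M_\ga,-)$ is left exact. In case of equality
all maps $\Hom(M_\ga,M)\to\Hom(M_\ga,Z)$ are surjective, so the identity of $Z$
lifts to $M$.
\end{proof}

As in \cite{CB}, let $Q_\la$ be the quiver obtained from $Q$ by adding a vertex
$\infty$ and arrows $\infty\to i_j$, $1\le j\le m$. A representation of $Q_\la$
of dimension $1$ at $\infty$ is a pair $(M,x)$ with $x\in H_\la(M)$. It is
indecomposable if and only if $x$ is minimal.

Let $\mathcal H$ be the Hall algebra of constructible functions on isomorphism
classes of representations of $Q_\la$. Its product is given by integration with
respect to the Euler characteristic over the subrepresentations:
\[
(\varphi\psi)(X)=\int_{Y\subset X}\varphi(Y)\,\psi(X/Y)\,d\chi .
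\]
Let $u_\al$ be the characteristic function of $M_\al$, and let $u_\infty$ be that
of the simple representation at $\infty$. We need the following facts, due to
Schofield, Lusztig \cite[\S10]{L} and Riedtmann \cite{R}.
\begin{itemize}
\item The algebra $\mathcal H$ is associative, and the characteristic functions
of the simple representations satisfy the Serre relations. In particular
$(\ad u_{\al_i})^{m_i+1}u_\infty=0$.
\item For suitably scaled root vectors, $f_\al\mapsto u_\al$ is a homomorphism
of Lie algebras $\n^-\to\mathcal H$.
\end{itemize}
The annihilator of $v_\la$ in $U(\n^-)$ is the left ideal generated by the
$f_{\al_i}^{m_i+1}$ (see \cite{H}). So there is a linear map
\[
\Psi:V(\la)\to\mathcal H,\qquad
\Psi(v_\la)=u_\infty,\qquad\Psi(f_\ga v)=[u_\ga,\Psi(v)].
\]
Explicitly, for $\psi=\Psi(v)$,
\begin{equation}\label{action}
\Psi(f_\ga v)(M,x)=
\int_{\substack{Y\subset M\\ Y\simeq M_\ga}}\psi(M/Y,\bar x)\,d\chi
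-\int_{\substack{N\subset M,\ x\in H_\la(N)\\ M/N\simeq M_\ga}}\psi(N,x)\,d\chi,
\end{equation}
where $\bar x$ is the image of $x$.

\begin{prop}\label{triangular}
Let $\varphi=\Psi(f^\bs v_\la)$, with the factors of $f^\bs$ in any order.
\begin{itemize}
\item[a)] If $\varphi(M,x)\ne0$, then $d(M)<d(\bs)$ or $M\simeq M(\bs)$.
\item[b)] If $x$ is a minimal framing of $M(\bs)$, then
$\varphi(M(\bs),x)=\prod_\al s_\al!$.
\end{itemize}
\end{prop}
\begin{proof}
We use induction on the number of factors, the case $\bs=0$ being clear. Write
$f^\bs=f_\ga f^{\bt}$ and $\psi=\Psi(f^\bt v_\la)$.

A point contributing to one of the integrals in \eqref{action} presents $M$ as an
extension, in one of the two orders, of $M_\ga$ and a representation $M'$. By
induction, $d(M')<d(\bt)$ or $M'\simeq M(\bt)$. Lemma~\ref{degree} gives
$d(M)\le d(\bs)$. In case of equality, $M'\simeq M(\bt)$ and the extension
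splits. This proves a).

Now let $M=M(\bs)$ and let $x$ be minimal. We have just seen that only split
extensions contribute. In the second integral $N$ would be a proper direct
summand containing $x$, so this integral vanishes. The first integral runs over
the direct summands $Y\simeq M_\ga$. For each of them $M/Y\simeq M(\bt)$. The
framing $\bar x$ is minimal, because a split epimorphism $M/Y\to M_\al$ killing
$\bar x$ would give a split epimorphism $M\to M_\al$ killing $x$. Hence the
integrand is the constant $\prod t_\al!$.

Write $\Hom(M_\ga,M)=\C^{s_\ga}\oplus L$, where
$\C^{s_\ga}=\Hom(M_\ga,M_\ga^{s_\ga})$. The summands $Y$ are parametrized by
$((\C^{s_\ga}\setminus0)\times L)/\C^*$. This is a vector bundle over
$\mathbb P^{s_\ga-1}$, with Euler characteristic $s_\ga$. This proves b).
\end{proof}

If $\al+\ga$ is a root, then $[u_\al,u_\ga]$ is a nonzero multiple of
$u_{\al+\ga}$. So $M_{\al+\ga}$ is a nonsplit extension of $M_\al$ and $M_\ga$,
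and $d(\al+\ga)<d(\al)+d(\ga)$. Consequently the filtration
\[
V(\la)_k=\mathrm{span}\{f_{\ga_1}\cdots f_{\ga_l}v_\la\mid
d(\ga_1)+\dots+d(\ga_l)\le k\}
\]
has an associated graded space $\gr^dV(\la)$ on which the $f_\al$ commute.

For each $\bs\in S_Q(\la)$ choose a minimal framing $x$ of $M(\bs)$, and define a
linear form on $V(\la)$ by
\[
\xi_\bs(v)=\Psi(v)(M(\bs),x).
\]
By Proposition~\ref{triangular}, for any order of the factors and any exponent
$\bt$,
\begin{equation}\label{pairing}
\xi_\bs(f^\bs v_\la)\ne0,\qquad
\xi_\bs(f^\bt v_\la)=0\quad\text{if }\bt\ne\bs\text{ and }d(\bt)\le d(\bs).
\end{equation}

\begin{thm}\label{independent}
The vectors $f^\bs v_\la$, $\bs\in S_Q(\la)$, are linearly independent in
$\gr^dV(\la)$. Hence they are linearly independent in $V(\la)$, for any order of
the factors.
\end{thm}
\begin{proof}
By \eqref{pairing}, the forms $\xi_\bs$ with $d(\bs)=k$ vanish on
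$V(\la)_{k-1}$. Their pairing with the vectors $f^\bt v_\la$, where
$\bt\in S_Q(\la)$ and $d(\bt)=k$, is an invertible diagonal matrix.
\end{proof}

This completes the proof of Theorem~A.

\section{The spanning property}
We use the following theorem. For a quiver without loops and a dimension vector
$\delta$, the number of isomorphism classes of absolutely indecomposable
representations over $\F_q$ is given by a polynomial $A_\delta\in\Z[q]$ (Kac
\cite{K}). If the entries of $\delta$ are coprime, then $A_\delta(0)$ is the
multiplicity of $\delta$ in the Kac--Moody algebra of the quiver (Crawley-Boevey
and Van den Bergh \cite{CV}).

Let $X_p(\bs)$ be the finite set of $\la$-systems over $\F_p$ with top $\bs$.

\begin{prop}\label{congruence}
For every dominant $\la$, every sum of positive roots $\beta$ and every prime $p$,
\[
\dim V(\la)^{\la-\beta}\equiv\sum_{\wt(\bs)=\beta}\#X_p(\bs)\pmod p .
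\]
\end{prop}
\begin{proof}
Apply the theorem to $Q_\la$ and $\delta=(\beta,1)$. An indecomposable
representation of this dimension vector has a local endomorphism ring, which maps
onto $\F_p$ by restriction to $\infty$. So it is absolutely indecomposable. By
Lemma~\ref{systems}, the right hand side equals $A_\delta(p)$.

In the Kac--Moody algebra of $Q_\la$, consider the sum of the root spaces in
which $\al_\infty$ has coefficient $-1$. It is an integrable $\g$-module generated
by the highest weight vector $f_{\al_\infty}$ of weight $\la$, so it is $V(\la)$.
Hence the left hand side equals $A_\delta(0)$.
\end{proof}

For the rest of this section $\la$ is admissible. We number the $i_j$ so that for
each $j$ there is a directed path, possibly of length zero, from $i_{j+1}$ to
$i_j$. These paths define a nilpotent operator
\[
\nu:H_\la(M)\to H_\la(M),\qquad \nu(M_{i_{j+1}})\subset M_{i_j},\quad \nu(M_{i_1})=0,
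\]
which commutes with all morphisms. We call a subspace or a system {\it stable} if
it is preserved by $\nu$.

\begin{lem}\label{uniserial}
Suppose that $(\om_{i_j},\al)\le1$ for all $j$; this holds for every
$\al\ne\theta$. Then the $j$ with $(M_\al)_{i_j}\ne0$ form an interval
$a_\al<j\le b_\al$. The stable subspaces of $H(\al)$ are the spaces
\[
\bigoplus_{a_\al<j\le u}(M_\al)_{i_j},\qquad a_\al\le u\le b_\al .
\]
In particular they form a chain, with one member of each dimension.
\end{lem}
\begin{proof}
If $H(\al)=0$, take $a_\al=b_\al=0$. The support of $\al$ is connected and $Q$ is
a tree, which gives the first claim. If $i_j$ and $i_{j+1}$ lie in the support,
then so does the path between them. Nonvanishing of the map along this path is
therefore a nonempty open condition on the representation space over
$\overline K$. It holds for $M_\al$, whose orbit is dense. So $\nu$ has a single
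Jordan block on $H(\al)$.
\end{proof}

Given $\bs$, we construct stable subspaces by approaching $\theta$ from both
sides.

For $\al\le\theta$, in increasing order, put
\[
G^-(\al)=\sum_{\ga<\al}\ \sum_{\phi:M_\ga\to M_\al}\phi(G(\ga)).
\]
If $\al<\theta$, let $G(\al)$ be the stable subspace of $H(\al)$ of dimension
$\dim G^-(\al)+s_\al$.

For all $\al$, in decreasing order, put
\[
Z(\al)=\{h\in H(\al)\mid \phi(h)\in Z^-(\ga)\text{ for all }
\ga>\max(\al,\theta)\text{ and }\phi:M_\al\to M_\ga\}.
\]
If $\al>\theta$, let $Z^-(\al)$ be the stable subspace of $H(\al)$ of dimension
$\dim Z(\al)-s_\al$.

\begin{dfn}\label{test}
Let $T_K(\la)$ be the set of $\bs$ such that, over the field $K$,
\begin{itemize}
\item[i)] all the subspaces $G(\al)$ and $Z^-(\al)$ exist, and
$G(\al)\subset Z(\al)$ for $\al<\theta$;
\item[ii)] $\dim G^-(\theta)+s_\theta\le\dim Z(\theta)$.
\end{itemize}
\end{dfn}

Composing morphisms, we see that i) implies $G^-(\theta)\subset Z(\theta)$.
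The set $T_K(\la)$ does not change under extensions of $K$.

\begin{prop}\label{interval}
A stable system of top $\bs$ exists if and only if $\bs\in T_K(\la)$. In this case
$F\mapsto F(\theta)$ is a bijection from the stable systems of top $\bs$ to the
stable subspaces $L$ such that
\begin{equation}\label{grassmannian}
G^-(\theta)\subset L\subset Z(\theta),\qquad \dim L/G^-(\theta)=s_\theta .
\end{equation}
\end{prop}
\begin{proof}
Let $F$ be a stable system of top $\bs$. By Lemma~\ref{uniserial} and increasing
induction, $F(\al)=G(\al)$ for $\al<\theta$, and $F^-(\theta)=G^-(\theta)$. We
show by decreasing induction that $F(\al)\subset Z(\al)$ for all $\al$, and that
$Z^-(\al)$ exists and contains $F^-(\al)$ for $\al>\theta$. The first inclusion
holds since $\phi(F(\al))\subset F^-(\ga)\subset Z^-(\ga)$ for
$\ga>\max(\al,\theta)$. It implies $\dim F^-(\al)\le\dim Z(\al)-s_\al$, and the
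second claim follows from Lemma~\ref{uniserial}. Thus $\bs\in T_K(\la)$, and
$F(\theta)$ satisfies \eqref{grassmannian}.

Conversely, let $\bs\in T_K(\la)$. A stable $L$ as in \eqref{grassmannian} exists
because $\nu$ is nilpotent. Given such an $L$, we have to set $F(\al)=G(\al)$ for
$\al<\theta$ and $F(\theta)=L$. Let $\ga>\theta$, and suppose that stable
subspaces $F(\al)\subset Z(\al)$ are defined for all $\al<\ga$. Then $F^-(\ga)$
is stable and lies in $Z^-(\ga)$. By Lemma~\ref{uniserial} there is exactly one
stable subspace $F(\ga)$ of dimension $\dim F^-(\ga)+s_\ga$. It contains
$F^-(\ga)$ and lies in $Z(\ga)$. So $L$ extends uniquely to a stable system of
top $\bs$.
\end{proof}

\begin{thm}\label{count}
If $\la$ is admissible, then $S_Q(\la)=T_\C(\la)$ and
$\#S_Q(\la)=\dim V(\la)$.
\end{thm}
\begin{proof}
Over $\F_p$ the operator $1+\nu$ has order a power of $p$. It permutes
$X_p(\bs)$, and its fixed points are the stable systems. If
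$\bs\notin T_{\F_p}(\la)$, there are none, so $\#X_p(\bs)\equiv0\pmod p$.

Let $\bs\in T_{\F_p}(\la)$. By Proposition~\ref{interval}, $1+\nu$ has as many
fixed points on $X_p(\bs)$ as on the nonempty Grassmannian of all subspaces $L$
satisfying \eqref{grassmannian}. The number of points of this Grassmannian is a
Gaussian binomial coefficient in $p$. Hence $\#X_p(\bs)\equiv1\pmod p$.
Proposition~\ref{congruence} now gives
\begin{equation}\label{modp}
\dim V(\la)^{\la-\beta}\equiv\#\{\bs\in T_{\F_p}(\la)\mid\wt(\bs)=\beta\}\pmod p .
\end{equation}

Fix $\beta$. There are finitely many $\bs$ of weight $\beta$. For each of them
the existence of a stable system of top $\bs$ is a first order statement about
$K$, since $M_\al$ is characterized by its dimension vector and by
$\End M_\al=K$. By the Lefschetz principle it has the same truth value over $\C$
and over $\overline\F_p$ for all large $p$. As
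$T_{\F_p}(\la)=T_{\overline\F_p}(\la)$, we may replace $T_{\F_p}(\la)$ by
$T_\C(\la)$ in \eqref{modp} for large $p$. Both sides are then independent of
$p$, so they are equal.

Summing over $\beta$ we get $\#T_\C(\la)=\dim V(\la)$. Finally
$T_\C(\la)\subset S_Q(\la)$ by Proposition~\ref{interval}, and
$\#S_Q(\la)\le\dim V(\la)$ by Theorem~\ref{independent}.
\end{proof}

\section{Proof of Theorem B and applications}
From now on $K=\C$.

\begin{proof}[Proof of Theorem B]
By Theorems~\ref{independent} and~\ref{count}, the $f^\bs v_\la$,
$\bs\in S_Q(\la)$, are a basis of $\gr^dV(\la)$, and a basis of $V(\la)$ for any
order of the factors. This is i).

Let $\bt\notin S_Q(\la)$. In $\gr^dV(\la)$ write
$f^\bt v_\la=\sum c_\bs f^\bs v_\la$, where $\bs\in S_Q(\la)$ and
$d(\bs)=d(\bt)$. Applying $\xi_\bs$ and using \eqref{pairing}, we find
$c_\bs=0$. This is iii).

For ii) we first show that for $l\ge1$
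\begin{equation}\label{saturation}
\bs\in S_Q(\la)\iff l\bs\in S_Q(l\la).
\end{equation}
We have $H_{l\la}(\al)=H_\la(\al)\otimes\C^l$, and morphisms act on the first
factor. For $\al\ne\theta$, Lemma~\ref{uniserial} shows that the stable subspace
of dimension $lu$ is the tensor product of $\C^l$ with the stable subspace of
$H_\la(\al)$ of dimension $u$. Passing from $(\la,\bs)$ to $(l\la,l\bs)$
therefore tensors all the subspaces in Definition~\ref{test} with $\C^l$. Now
\eqref{saturation} follows from Theorem~\ref{count}.

Let $P_Q(\la)$ be the convex hull of $S_Q(\la)$, and let $\bs$ be a lattice point
of $kP_Q(\la)$. Some multiple $l\bs$ is a sum of $lk$ elements of $S_Q(\la)$, so
it lies in $S_Q(lk\la)$. By \eqref{saturation}, applied to $k\la$, we get
$\bs\in S_Q(k\la)$. By Proposition~\ref{minkowski}, $\bs$ is a sum of $k$
elements of $S_Q(\la)$. This proves ii).
\end{proof}

Definition~\ref{test} decides membership in $S_Q(\la)$ for every admissible
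weight. In two cases we turn it into a list of inequalities. For $\al\ne\ga$
write $\al\to\ga$ if some morphism $M_\al\to M_\ga$ induces a nonzero map
$H_\la(\al)\to H_\la(\ga)$. A {\it path} is a sequence of positive roots
\[
\bp=(\beta(0)\to\beta(1)\to\dots\to\beta(k)),\qquad k\ge0,
\]
and we put $\bs(\bp)=s_{\beta(0)}+\dots+s_{\beta(k)}$.

\begin{prop}\label{dyck}
Let $\la$ be admissible and supported on minuscule nodes. Then
$\bs\in S_Q(\la)$ if and only if $\bs(\bp)\le b_{\beta(k)}-a_{\beta(0)}$ for all
paths $\bp$.
\end{prop}
\begin{proof}
Here Lemma~\ref{uniserial} applies to all roots. So a stable system is described
by integers $u_\al$ with $a_\al\le u_\al\le b_\al$. A nonzero map
$H(\al)\to H(\ga)$ induced by a morphism respects the summands, and its kernel and
image are stable. Hence it is nonzero exactly on the summands with
$a_\ga<j\le b_\al$. The system therefore has top $\bs$ if and only if
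\[
u_\ga=s_\ga+\max\big(a_\ga,\ \max_{\al\to\ga}u_\al\big)\quad\text{for all }\ga .
\]
The solution is $u_\ga=\max(a_{\beta(0)}+\bs(\bp))$, the maximum being taken over
the paths ending in $\ga$. The conditions $u_\ga\le b_\ga$ are the stated
inequalities.
\end{proof}

\begin{exam}\label{typeA}
Let $Q$ be the quiver $n\to n-1\to\dots\to1$, and write
$\al_{p,q}=\al_p+\dots+\al_q$. A nonzero morphism
$M_{\al_{p,q}}\to M_{\al_{p',q'}}$ exists if and only if $p\le p'\le q\le q'$.
It is then nonzero exactly at the vertices $p',\dots,q$. So a path from
$\al_{p,q}$ to $\al_{p',q'}$ is contained in a Dyck path from $\al_p$ to
$\al_{q'}$, and its bound in Proposition~\ref{dyck} is $m_p+\dots+m_{q'}$. This
shows that the set $S(\la)$ of \cite{FFL1} is contained in $S_Q(\la)$.

The elements of $S_Q(\om_i)$ are the indicator functions of the antichains in
$\{\al_{p,q}\mid p\le i\le q\}$ for the componentwise order. They satisfy the
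Dyck path inequalities for $\om_i$. Proposition~\ref{minkowski} now gives
$S_Q(\la)\subset S(\la)$, so the two sets are equal.
\end{exam}

Next let $\g$ be of type ${\tt D}$ or ${\tt E}$, so that $\theta=\om_i$ for some
vertex $i$, and let $\la=m\theta$. Put $\Phi=\{\al>0\mid(\theta,\al)=1\}$. The
space $(M_\al)_i$ has dimension $2$ for $\al=\theta$, dimension $1$ for
$\al\in\Phi$, and is zero otherwise. We call a family of at most two paths in
$\Phi$ {\it incoming} if one can choose, for each of its paths, a morphism
$M_{\beta(k)}\to M_\theta$ so that the images at $i$ are linearly independent
lines. We call it {\it outgoing} if one can choose morphisms
$M_\theta\to M_{\beta(0)}$ which give linearly independent linear forms on
$(M_\theta)_i$. A family may be empty, and its two paths may coincide.

\begin{prop}\label{adjoint}
The set $S_Q(m\theta)$ consists of the $\bs$ supported on $\Phi\cup\{\theta\}$
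such that $\bs(\bp)\le m$ for all paths $\bp$ in $\Phi$, and
\[
\sum_{\bp\in\mathcal I}\bs(\bp)+s_\theta+\sum_{\bp\in\mathcal O}\bs(\bp)\le2m
\]
for all incoming families $\mathcal I$ and all outgoing families $\mathcal O$.
\end{prop}
\begin{proof}
We have $H(\al)=(M_\al)_i\otimes\C^m$, so $\bs$ must be supported on
$\Phi\cup\{\theta\}$. Let $E_u\subset\C^m$ be the span of the first $u$ basis
vectors. For $\al\in\Phi$, let $u_\al$ and $w_\al$ be the maxima of $\bs(\bp)$
over the paths in $\Phi$ ending in $\al$ and starting in $\al$, respectively.
The recursions of Section~3 give
\[
G(\al)=(M_\al)_i\otimes E_{u_\al}\quad(\al<\theta),\qquad
Z^-(\ga)=(M_\ga)_i\otimes E_{m-w_\ga}\quad(\ga>\theta).
\]
So condition i) of Definition~\ref{test} says that $u_\al\le m$ for
$\al<\theta$, that $w_\ga\le m$ for $\ga>\theta$, and that $u_\al+w_\ga\le m$ if
$\al<\theta<\ga$ and $\al\to\ga$. Together these mean $\bs(\bp)\le m$ for all
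paths in $\Phi$.

Further, $G^-(\theta)$ is the sum of the spaces
$\phi((M_\al)_i)\otimes E_{u_\al}$ over all $\al\in\Phi$ and
$\phi:M_\al\to M_\theta$. Choose a nonzero image line with $u_\al$ maximal, and
then, if there is one, a different image line with $u_\al$ maximal. The
corresponding summands form a direct sum which contains all the others. Hence
$\dim G^-(\theta)$ is the maximum of $\sum_{\bp\in\mathcal I}\bs(\bp)$. The same
argument for the annihilator of $Z(\theta)$ shows that $2m-\dim Z(\theta)$ is the
maximum of $\sum_{\bp\in\mathcal O}\bs(\bp)$. So condition ii) is the second
family of inequalities.
\end{proof}

The following statement contains the Corollary of the introduction.

\begin{cor}\label{toric}
If $\la+\mu$ is admissible, then the Cartan embedding induces an injection
\[
\gr^dV(\la+\mu)\to\gr^dV(\la)\otimes\gr^dV(\mu).
\]
For admissible $\la$, the highest weight orbit in $\mathbb P(V(\la))$ degenerates
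flatly to the toric variety of $P_Q(\la)$. This variety is the closure of
$\exp(\n^-)[v_\la]$ in $\mathbb P(\gr^dV(\la))$.
\end{cor}
\begin{proof}
Put $f^{(\bs)}=f^\bs/\prod s_\al!$. By Theorem~B\,iii) the map sends
$f^{(\bs)}v_{\la+\mu}$ to the sum of the $f^{(\bs')}v_\la\otimes f^{(\bs'')}v_\mu$
with $\bs'\in S_Q(\la)$, $\bs''\in S_Q(\mu)$ and $\bs'+\bs''=\bs$. For
$\bs\in S_Q(\la+\mu)$ this sum is nonempty by Proposition~\ref{minkowski}, and
different $\bs$ involve different basis vectors. This proves injectivity.

Dualizing the same formula, we see that $\bigoplus_k(\gr^dV(k\la))^*$ is the
algebra of the semigroup $\{(k,\bs)\mid\bs\in S_Q(k\la)\}$. It is the associated
graded of the coordinate ring $\bigoplus_kV(k\la)^*$, and the Rees algebra gives
the flat family. Finally, in $\gr^dV(\la)$ one has
\[
\exp\Big(\sum z_\al f_\al\Big)v_\la=\sum_{\bs\in S_Q(\la)}z^\bs f^{(\bs)}v_\la,
\]
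which parametrizes a dense subset of the toric variety.
\end{proof}

The bases are also compatible with certain Demazure modules; see \cite{F1} for
results of this kind in type ${\tt A}_n$. Call $A\subset R^+$
{\it extension closed} if the direct sums of the $M_\al$, $\al\in A$, form a
subcategory closed under extensions. The $f_\al$, $\al\in A$, then span a
subalgebra $\n_A$.

\begin{cor}
Let $\la$ be admissible and let $A$ be extension closed. The vectors
$f^\bs v_\la$, with $\bs\in S_Q(\la)$ supported on $A$, are a basis of
$U(\n_A)v_\la$. If $A=\{\al>0\mid w\al<0\}$ for an element $w$ of the Weyl group,
then their translates by $w$ are a basis of the Demazure module $V_w(\la)$.
\end{cor}
\begin{proof}
Expand $v\in U(\n_A)v_\la$ in the basis of Theorem~B, and subtract the terms
supported on $A$. The remainder $v'$ still lies in $U(\n_A)v_\la$. If $v'\ne0$,
choose a term $f^\bs v_\la$ of $v'$ with $d(\bs)$ maximal. Then $\xi_\bs(v')\ne0$
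by \eqref{pairing}. But by \eqref{action}, $\Psi(v')(M,x)$ vanishes unless $M$ is
an iterated extension of the $M_\al$, $\al\in A$. So $\bs$ is supported on $A$, a
contradiction. The last statement holds since $V_w(\la)=w\,U(\n_A)v_\la$.
\end{proof}

We end by showing that Theorem~B needs a hypothesis on $\la$. The same weight was
used in \cite{FFR} as an example of an annihilator which is not monomial.

\begin{exam}\label{D4}
Let $Q$ be of type ${\tt D}_4$, with all arrows pointing to the central vertex
$2$. We denote a root other than $\theta$ by its support. By
Proposition~\ref{dyck}, $S_Q(\om_1)$ and $S_Q(\om_3)$ consist of the antichains
of the posets
\[
12\to\theta\to\{123,124\}\to1234\to1,\qquad
23\to\theta\to\{123,234\}\to1234\to3,
\]
where the roots in braces are incomparable. Their Minkowski sum has $1$, $9$,
$33$, $11$ and $1$ elements with $\sum s_\al=0,1,2,3$ and $4$. Hence
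$\#S_Q(\om_1+\om_3)=55$, while $\dim V(\om_1+\om_3)=56$. After reversing the
arrow between $2$ and $3$ the weight becomes admissible, and Theorem~B provides a
basis.
\end{exam}

\begin{thebibliography}{FFL3}

\bibitem[ARS]{ARS} M.~Auslander, I.~Reiten, S.~Smal\o,
{\it Representation theory of Artin algebras}, Cambridge University Press, 1995.

\bibitem[BD]{BD} T.~Backhaus, C.~Desczyk,
{\it PBW filtration: Feigin--Fourier--Littelmann modules via Hasse diagrams},
J. Lie Theory {\bf 25} (2015).

\bibitem[BFF]{BFF} T.~Backhaus, X.~Fang, G.~Fourier,
{\it Degree cones and monomial bases of Lie algebras and quantum groups},
Glasgow Math. J. {\bf 59} (2017).

\bibitem[BK]{BK} T.~Backhaus, D.~Kus,
{\it The PBW filtration and convex polytopes in type B},
J. Pure Appl. Algebra {\bf 223} (2019).

\bibitem[CB]{CB} W.~Crawley-Boevey,
{\it Geometry of the moment map for representations of quivers},
Compositio Math. {\bf 126} (2001), 257--293.

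\bibitem[CV]{CV} W.~Crawley-Boevey, M.~Van den Bergh,
{\it Absolutely indecomposable representations and Kac--Moody Lie algebras},
Invent. Math. {\bf 155} (2004), 537--559.

\bibitem[FFR]{FFR} X.~Fang, G.~Fourier, M.~Reineke,
{\it PBW-type filtration on quantum groups of type $A_n$}, arXiv:1503.05428.

\bibitem[FFL1]{FFL1} E.~Feigin, G.~Fourier, P.~Littelmann,
{\it PBW filtration and bases for irreducible modules in type $A_n$},
Transform. Groups {\bf 16} (2011), 71--89.

\bibitem[FFL2]{FFL2} E.~Feigin, G.~Fourier, P.~Littelmann,
{\it PBW filtration and bases for symplectic Lie algebras},
Int. Math. Res. Not. 2011, no.~24, 5760--5784.

\bibitem[FFL3]{FFL3} E.~Feigin, G.~Fourier, P.~Littelmann,
{\it Favourable modules: filtrations, polytopes, Newton--Okounkov bodies and flat
degenerations}, Transform. Groups {\bf 22} (2017).

\bibitem[F1]{F1} G.~Fourier,
{\it PBW-degenerated Demazure modules and Schubert varieties for triangular
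elements}, J. Combin. Theory Ser. A {\bf 139} (2016), 132--152.

\bibitem[F2]{F2} G.~Fourier,
{\it Makhlin polytopes are Demazure string polytopes}, arXiv:2608.23431.

\bibitem[G1]{G1} A.~Gornitskii,
{\it Essential signatures and canonical bases of irreducible representations of
the group $G_2$}, Math. Notes {\bf 97} (2015).

\bibitem[G2]{G2} A.~Gornitskii,
{\it Essential signatures and monomial bases for $B_n$ and $D_n$},
J. Lie Theory {\bf 29} (2019).

\bibitem[H]{H} J.~Humphreys,
{\it Introduction to Lie algebras and representation theory}, Springer, 1972.

\bibitem[K]{K} V.~Kac,
{\it Root systems, representations of quivers and invariant theory},
Lecture Notes in Math. {\bf 996}, Springer, 1983, 74--108.

\bibitem[Li]{Li} P.~Littelmann,
{\it Cones, crystals, and patterns}, Transform. Groups {\bf 3} (1998), 145--179.

\bibitem[L]{L} G.~Lusztig,
{\it Quivers, perverse sheaves, and quantized enveloping algebras},
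J. Amer. Math. Soc. {\bf 4} (1991), 365--421.

\bibitem[M]{M} I.~Makhlin,
{\it FFLV-type monomial bases for type B},
Algebraic Combin. {\bf 2} (2019), 305--322.

\bibitem[R]{R} C.~Riedtmann,
{\it Lie algebras generated by indecomposables},
J. Algebra {\bf 170} (1994), 526--546.

\bibitem[RV]{RV} C.~M.~Ringel, D.~Vossieck,
{\it Hammocks}, Proc. London Math. Soc. (3) {\bf 54} (1987), 216--246.

\bibitem[V]{V} E.~Vinberg,
{\it On some canonical bases of representation spaces of simple Lie algebras},
conference talk, Bielefeld, 2005.

\end{thebibliography}
\end{document}
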